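\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\gh}{\mathfrak h}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Rem}{\smallskip\noindent{\bf Remark.} }

\begin{document}

\title{Gap lengths for even order periodic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

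\begin{abstract}
We study self-adjoint operators of order $2p\ge4$ on the real line whose coefficients are real periodic distributions. Besides the spectral gaps, such an operator has $p-1$ sequences of gaps between the ramifications of its Lyapunov function. We prove the following. (1) For all coefficients, only finitely many ramifications are non-real. (2) The gap endpoints have asymptotics involving all the coefficients. (3) The decay of the $p$ sequences of gap lengths characterizes Sobolev, Gevrey and analytic smoothness of the coefficients. (4) Arbitrary nonnegative sequences from the corresponding weighted space occur as gap lengths, with no smallness assumption. In (3) and (4) we find the exact range of Sobolev indices, also when only some of the sequences are used. (5) Operators with finitely many open gaps are dense.
\end{abstract}

\maketitle

\section{Introduction and main results}

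Let $H$ be the self-adjoint operator in $L^2(\R)$ generated by the expression
\begin{equation}\label{H}
H=(-1)^p\pa^{2p}+\sum_{j=1}^p\pa^{j-1}q_j\pa^{j-1},\qquad \pa=\frac d{dt},\qquad p\ge2,
\end{equation}
with real $1$-periodic coefficients. We write $W^s$ for the $L^2$-Sobolev space of order $s$, put $\T=\R/\Z$, and assume that $q=(q_j)_1^p$ belongs to
$$
\cH=\{q:\ q_j\in W^{j-p-1}(\T)\ \text{is real},\ j=1,\dots,p\}.
$$
This class contains integrable coefficients and measures. It consists of exactly those distributions for which the quadratic form of \eqref{H} is bounded on $W^p(\T)$, see Section 2.

For the Hill operator ($p=1$) the gap lengths are well understood. Their decay reflects the smoothness of the potential exactly, and they obey no other restriction. For $p\ge2$ and $q_j\in L^1(\T)$, Badanin and Korotyaev \cite{BK3} found high energy asymptotics of the gaps and of the ramifications of the Lyapunov function. These asymptotics involve only $q_p$. They imply that the large ramifications are real, provided that the Fourier coefficients of $q_p$ satisfy a lower bound. Our goal is to remove this assumption and to obtain for $p\ge 2$ a description of the gap lengths like the one known for $p=1$.

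We recall the definitions. The shift $y(t)\mapsto y(t+1)$ acts on the $2p$-dimensional space of solutions of $Hy=\lambda y$. Its eigenvalues $\tau_j(\lambda)$ are the {\it multipliers}. We number them so that
$$
|\tau_1|\ge|\tau_2|\ge\dots\ge|\tau_{2p}|,\qquad \tau_{2p+1-j}=\tau_j^{-1}.
$$
The numbers $\Delta_j=\frac12(\tau_j+\tau_j^{-1})$, $1\le j\le p$, are the values of the {\it Lyapunov function}. The zeros of the entire function
$$
\rho=\prod_{1\le j<l\le p}(\Delta_j-\Delta_l)^2
$$
are called {\it ramifications}. Let $\lambda_0^+\le\lambda_2^-\le\lambda_2^+\le\dots$ be the periodic eigenvalues and $\lambda_1^-\le\lambda_1^+\le\lambda_3^-\le\dots$ the antiperiodic ones. For $0\le k\le p-1$ and $n\ge1$ put
$$
\theta_k=\frac{\pi k}{2p},\qquad c_k=\cos\theta_k,\qquad
Q_{k,n}=\sum_{j=1}^p\Bigl(\frac{\pi n}{c_k}\Bigr)^{2j-2}\hat q_{j,n},
$$
where $\hat q_{j,n}$ is the coefficient of $e^{2\pi int}$ in the Fourier series of $q_j$.

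\begin{theorem}\label{T1}
Let $q\in\cH$. There are $n_0\ge1$ and real numbers $r_{k,n}^\pm$, $0\le k\le p-1$, $n\ge n_0$, with the following properties.

i) At $\lambda=r_{k,n}^\pm$ we have $\tau_{p+k}=\tau_{p+k+1}$, and $(-1)^kr_{k,n}^-\le(-1)^kr_{k,n}^+$. Apart from finitely many, the zeros of $\rho$, counted with multiplicity, are the $r_{k,n}^\pm$ with $k\ge1$. In particular, only finitely many ramifications are non-real.

ii) We have $r_{0,n}^\pm=\lambda_n^\pm$. To the right of $\lambda_{n_0}^+$ the spectrum of $H$ consists of the bands $[\lambda_n^+,\lambda_{n+1}^-]$, $n\ge n_0$. There it is absolutely continuous of multiplicity two.

iii) The asymptotics
\begin{equation}\label{as}
(-1)^kr_{k,n}^\pm=\Bigl(\frac{\pi n}{c_k}\Bigr)^{2p}+(-1)^{p+1}\hat q_{p,0}\Bigl(\frac{\pi n}{c_k}\Bigr)^{2p-2}\pm\frac{|Q_{k,n}|}{c_k}+n^{2p-1}\delta_{k,n}^\pm
\end{equation}
hold with $(\delta_{k,n}^\pm)_n\in\ell^b$ for every $b>1$. If all $q_j\in L^1(\T)$, then $\delta_{k,n}^\pm=o(n^{-2})$.
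\end{theorem}

\Rem 1) Non-real ramifications do occur \cite[Proposition 1.4]{BK1}.

2) For $q_j\in L^1(\T)$, Theorems 1.2 and 1.3 of \cite{BK3} give \eqref{as} with $\delta_{k,n}^\pm=O(n^{-2})$. In the arXiv version of that paper the Fourier coefficient carries the factor $c_k$ instead of $c_k^{-1}$. This is a slip in the last step of the computation there. The preceding formula of that proof agrees with \eqref{as}, and so do the results for $p=2$ in \cite{BK1,BK2}.
\smallskip

We define the {\it gap lengths} by
$$
\gamma_{k,n}=|r_{k,n}^+-r_{k,n}^-|,\qquad \gamma_k=(\gamma_{k,n})_n,\qquad 0\le k\le p-1 .
$$
Thus $\gamma_0$ is the sequence of lengths of the spectral gaps.

Let $\br n=1+|n|$. A {\it weight} is an even function $w$ on $\Z$, nondecreasing for $n\ge0$, with $w(0)=1$ and $w(m+n)\le w(m)w(n)$. It is {\it subexponential} if $\log w(n)=o(n)$. We call $\omega$ {\it admissible of index} $A\in\{0,\dots,p-1\}$ if
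$$
\omega(n)=\br n^A\omega_1(n),\quad\text{where $\omega_1$ is a weight, and $\omega_1(n)=O(n)$ in the case $A<p-1$.}
$$
Introduce the spaces
\begin{gather*}
W_{j,\omega}=\bigl\{f:\bigl(\omega(n)\br n^{-2(p-j)-1}\hat f_n\bigr)_n\in\ell^2\bigr\},\qquad
\cH_\omega=\cH\cap(W_{1,\omega}\times\dots\times W_{p,\omega}),\\
\gh_\omega=\bigl\{(\Gamma_n):\bigl(\omega(n)n^{1-2p}\Gamma_n\bigr)_n\in\ell^2\bigr\},
\end{gather*}
with their natural norms. For $s\ge-1$ the weight $\br n^{s+1}$ is admissible of index $\min\{[s+1],p-1\}$. In this case we write $\cH_s$ and $\gh_s$, so that
$$
\cH_s=\{q\in\cH:q_j\in W^{s-2(p-j)}(\T)\ \text{for all }j\},\qquad \cH_{-1}=\cH .
$$
The weights $\br n^{p-1}e^{\alpha|n|^b}$, $0<b<1$, give Gevrey classes. Below $J\subset\{1,\dots,p\}$ and $K\subset\{0,\dots,p-1\}$ are nonempty sets, and $\ell^2(n)$ denotes the $n$-th term of a square summable sequence.

\begin{theorem}\label{T2}
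Let $q\in\cH$ and let $\omega$ be admissible of index $A$.

i) If $q\in\cH_\omega$, then $\gamma_k\in\gh_\omega$ for all $k$. If in addition $A\ge1$, then
\begin{equation}\label{gas}
\gamma_{k,n}=\frac2{c_k}|Q_{k,n}|+\frac{n^{2p-2}}{\omega(n)}\,\ell^2(n).
\end{equation}

ii) Let $|J|=|K|$. Assume that $\gamma_k\in\gh_\omega$ for $k\in K$ and $q_j\in W_{j,\omega}$ for $j\notin J$. If $\omega$ is subexponential, then $q\in\cH_\omega$. If $\omega=\br n^{p-1}e^{\alpha|n|}$ with $\alpha>0$, then all $q_j$ are real analytic.

In particular, for subexponential $\omega$,
\begin{equation}\label{iff}
q\in\cH_\omega\quad\Longleftrightarrow\quad\gamma_0,\dots,\gamma_{p-1}\in\gh_\omega .
\end{equation}
\end{theorem}

\Rem The equivalence \eqref{iff} fails for weights of exponential growth. Take $H=(-\pa^2+V)^p$ with a one-gap Lam\'e potential $V$. Its Lyapunov function branches only at $\lambda=0$, so $\gamma_{k,n}=0$ for all $k$ and all large $n$. But $q_p=\pm pV$ has poles, and these can be placed arbitrarily near the real axis.
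\smallskip

We turn to the inverse problem. We say that $H$ is of {\it Hill type} if the picture of Theorem \ref{T1} holds at all energies, in the following sense. All ramifications are real. For each $k$, the solutions $\lambda\in\C$ of $\tau_{p+k}=\tau_{p+k+1}$ are real and form a sequence
\begin{equation}\label{ord}
(-1)^kr_{k,0}^+<(-1)^kr_{k,1}^-\le(-1)^kr_{k,1}^+<(-1)^kr_{k,2}^-\le(-1)^kr_{k,2}^+<\dots,
\end{equation}
and the double multiplier at $r_{k,n}^\pm$ is real with sign $(-1)^n$. Finally, $r_{0,n}^\pm=\lambda_n^\pm$, and $\sigma(H)=\bigcup_{n\ge1}[\lambda_{n-1}^+,\lambda_n^-]$ has multiplicity two. For such operators $\gamma_{k,n}$ is defined for all $n\ge1$.

\begin{theorem}\label{T3}
Let $\omega$ be admissible of index $A$. Let $\Gamma_k=(\Gamma_{k,n})_{n\ge1}\in\gh_\omega$, $k\in K$, be arbitrary nonnegative sequences.

i) If $A\ge|K|-1$, then there is $q\in\cH_\omega$ such that $H$ is of Hill type and
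$$
\gamma_{k,n}=\Gamma_{k,n}\qquad\text{for all } k\in K,\ n\ge1 .
$$

ii) Let $|J|=|K|$ and $A\ge p-\min J$. Then every $q^0\in\cH_\omega$ is a limit in $\cH_\omega$ of coefficients $q$ such that $q_j=q_j^0$ for $j\notin J$, and $\gamma_{k,n}=\Gamma_{k,n}$ for $k\in K$ and all sufficiently large $n$.
\end{theorem}

In the Sobolev scale these results cannot be extended.

\begin{corollary}\label{C1}
Let $s\ge-1$.

i) The conditions $q\in\cH$ and $\gamma_k\in\gh_s$, $k\in K$, imply $q\in\cH_s$ if and only if $|K|=p$ or $s\le|K|-1$.

ii) If $s\ge|K|-2$, then every family of nonnegative sequences $\Gamma_k\in\gh_s$, $k\in K$, is the family of gap lengths of some $q\in\cH_s$. If $s<|K|-2$, then some such family is not realized by any $q\in\cH$, even for large $n$ only.
\end{corollary}

Thus the spectral gaps can be prescribed freely in the whole range $s\ge-1$, and all $p$ sequences can be prescribed freely exactly when $s\ge p-2$. For $s<p-2$ we do not describe the restrictions that tie the $p$ sequences together.

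\begin{corollary}\label{C2}
i) Coefficients for which only finitely many $\gamma_{k,n}$ are nonzero are real analytic. They are dense in $\cH_\omega$ for every admissible $\omega$.

ii) Real potentials $V\in W^{-p}(\T)$ for which $(-1)^p\pa^{2p}+V$ has finitely many spectral gaps are real analytic. They are dense in the real space $W^s(\T)$ for every $s\ge-p$.

iii) For every $s\ge0$ there is $q\in\cH_s\setminus\bigcup_{s'>s}\cH_{s'}$ such that $\sigma(H)$ is a half-line.
\end{corollary}

\Rem The construction of potentials $V$ for which $\pa^4+V$ has finitely many gaps was left open in \cite{BK1}, see the remark after Theorem 1.2 there. Part ii) provides them. Part iii) shows that for $p\ge2$ an operator without spectral gaps need not even have smooth coefficients.
\smallskip

We now describe earlier work. For $p=1$, the equivalence \eqref{iff} in Sobolev spaces and the density of finite-gap potentials are due to Marchenko and Ostrovskii \cite{MO}. The analytic case is due to Trubowitz \cite{T}. General weights were treated by Kappeler and Mityagin \cite{KM}, Djakov and Mityagin \cite{DM1} and P\"oschel \cite{P}, and potentials in $W^{-1}$ in \cite{DM2}. Gap lengths were characterized by Garnett and Trubowitz \cite{GT}, and for distributions by Korotyaev \cite{K}.

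For $p=2$ the gaps and ramifications were studied in \cite{BK1,BK2}. For smoother coefficients, \cite{BK4} gives asymptotics of $\lambda_n^\pm$ in which the combination $Q_{0,n}$ appears. All ramifications of the periodic Euler--Bernoulli equation are real, see Papanicolaou \cite{Pa}. For general $p$, periodic eigenvalues of the two-term operator were studied by Mikhailets and Molyboga \cite{MM} and by Polyakov \cite{Po}. Bondarenko \cite{B} obtained eigenvalue asymptotics on an interval for distribution coefficients. A local inverse problem for a third order periodic operator is considered in \cite{BK5}. We know of no earlier result for the operators \eqref{H} that recovers smoothness from gap lengths or realizes prescribed gap lengths.

Several of our tools come from these papers. The Lyapunov--Schmidt reduction with weights is taken from \cite{KM,DM1,DM2}. The continuity argument in Section 5 follows the scheme of Djakov and Mityagin. Our quantities $\beta_{k,n}^\pm$ are modelled on P\"oschel's adapted Fourier coefficients, and we invert them as he does. The regularization in Section 2 is that of Mirzoev and Shkalikov \cite{MS}. We perform the reduction in two variables, the energy and the multiplier. A real double point of the multiplier curve then opens into a real oval, as in Krichever's work on two-dimensional operators \cite{Kr}. To prescribe all gaps without a smallness assumption, we perturb a family of Chebyshev operators with a large parameter. This device is available only for $p\ge2$.

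The paper is organized as follows. Section 2 defines the monodromy matrix and describes the unperturbed operators. In Section 3 we localize the multipliers, and in Section 4 we study the points where two of them coincide. Theorems \ref{T1} and \ref{T2} are proved in Section 5, and Theorem \ref{T3} and the corollaries in Section 6. Two technical lemmas are proved in the Appendix.

\section{The monodromy matrix and the unperturbed operators}

Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $p$, and $a\asymp b$ means $ca\le b\le Ca$.

Write $q_j=\hat q_{j,0}+\pa^{p-j+1}g_j$, where $g_j\in L^2(\T)$ has mean zero. Integration by parts turns the form of \eqref{H} into
$$
\int\Bigl(y^{(p)}\overline{\varphi^{(p)}}+\sum_{l,l'=0}^pB_{ll'}\,y^{(l)}\overline{\varphi^{(l')}}\Bigr)dt .
$$
Here $B$ is a real symmetric matrix with $B_{pp}=0$. Its entries lie in $L^2(\T)$ and depend continuously on $q\in\cH$. In each term we estimate the lower derivative in $L^\infty$ on every period. This shows that the sum is infinitesimally bounded with respect to the leading term. The KLMN theorem \cite[Theorem X.17]{RS} then defines $H$ with form domain $W^p(\R)$. It also defines the operators $H(\kappa)$, $\kappa\in\R$, on functions with $y(t+1)=e^{i\kappa}y(t)$.

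\Rem Conversely, let the form of \eqref{H} be bounded on $W^p(\T)$ for some distributions $q_j$. Testing on $e^{2\pi imt}$, $0\le m\le p-1$, gives
$\sum_j(-4\pi^2m(m+\ell))^{j-1}\hat q_{j,\ell}=\br\ell^p\ell^2(\ell)$.
As a system for the unknowns $\ell^{j-1}\hat q_{j,\ell}$, this has a matrix tending to an invertible Vandermonde matrix as $|\ell|\to\infty$. Hence $q_j\in W^{j-p-1}$.

\begin{lemma}\label{Lmon}
The solutions $y\in W^p_{loc}(\R)$ of $Hy=\lambda y$ form a $2p$-dimensional space. The shift by $1$ acts on it by a symplectic matrix, which is entire in $\lambda$, continuous in $(\lambda,q)$, and real for real $\lambda$.
\end{lemma}

\begin{proof}
Put $L_l=\sum_{l'}B_{ll'}y^{(l')}+\delta_{lp}y^{(p)}-\lambda\delta_{l0}y$, so that the equation reads $\sum_l(-\pa)^lL_l=0$. Define $\psi_{p-1}=L_p$ and $\psi_{l-1}=L_l-\psi_l'$ for $1\le l\le p-1$. The equation becomes $\psi_0'=L_0$. Hence $\psi_0,\psi_1,\dots,\psi_{p-1}$ are, in turn, absolutely continuous. With $\chi_l=y^{(l)}$, $0\le l<p$, these relations form the canonical system with Hamiltonian
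$$
\sum_{l=0}^{p-2}\psi_l\chi_{l+1}+\frac12\Bigl(\psi_{p-1}-\sum_{l<p}B_{pl}\chi_l\Bigr)^2-\frac12\sum_{l,l'<p}B_{ll'}\chi_l\chi_{l'}+\frac\lambda2\chi_0^2 .
$$
Its coefficients lie in $L^1(\T)$ and are continuous in $q$, so its monodromy matrix has the stated properties.
\end{proof}

We use standard Floquet theory \cite[Section XIII.16]{RS}. The operator $H$ is the direct integral of the $H(\kappa)$. Their eigenvalues $E_1(\kappa)\le E_2(\kappa)\le\dots$ are continuous in $(\kappa,q)$, and even and piecewise analytic in $\kappa$. A number $\lambda$ is an eigenvalue of $H(\kappa)$ if and only if $e^{i\kappa}$ is a multiplier. So no $E_n$ is constant on an interval, and $\sigma(H)=\bigcup_nE_n([0,\pi])$ is absolutely continuous. The values $E_n(0)$ and $E_n(\pi)$ are $\lambda_{n-1}^+$ and $\lambda_n^-$, in some order.

Next we introduce the unperturbed operators. For $M\ge0$ let $P$ be the monic polynomial of degree $2p$ defined by
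\begin{equation}\label{P}
P(z+z')=z^{2p}+z'^{2p}\qquad\text{whenever}\quad zz'=-M^2 .
\end{equation}
If $M=0$, then $P(\xi)=\xi^{2p}$. If $M>0$, then $P(2iM\sin\vartheta)=2M^{2p}\cos2p\vartheta$, so $P$ is a rescaled Chebyshev polynomial with simple, purely imaginary zeros. The polynomial $P$ is even, homogeneous in $(\xi,M)$, and has nonnegative coefficients. The multipliers of $P(-i\pa)$ are $e^{i\zeta}$, where $\zeta$ runs over the solutions of $P(\zeta)=\lambda$. We call these solutions the {\it roots} and count them with multiplicity. The case $M>0$ is needed only for Theorem \ref{T3}~i).

\begin{lemma}\label{Lroot}
i) If $\lambda=(-1)^kP(X)$ and $Y^2=X^2+4M^2$, with $X,Y\in\C$, then the roots are
$$
X\cos\vartheta+iY\sin\vartheta,\qquad \vartheta=\theta_k+\pi j/p,\quad j=1,\dots,2p .
$$
For any $\lambda$, any two of the roots equal $\pm Xc_k+iY\sin\theta_k$ for suitable such $X$, $Y$ and $k\in\{0,\dots,p-1\}$.

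ii) Let $Z=M+|\lambda|^{1/2p}>0$. All roots satisfy $|\zeta|\le CZ$, and at most two of them lie within distance $cZ$ of any given horizontal line.
\end{lemma}

\begin{proof}
i) Apply \eqref{P} with $z=\frac12(X+Y)e^{i\vartheta}$ and $z'=\frac12(X-Y)e^{-i\vartheta}$. The $2p$ numbers obtained are distinct for generic $X$, and by continuity they always list the roots. Any two of the angles can be written as $\psi+\theta_k$ and $\psi+\pi-\theta_k$ with $|k|\le p-1$. Replace $X\pm Y$ by $(X\pm Y)e^{\pm i\psi}$. If $k<0$, also change the signs of $k$ and $Y$.

ii) By homogeneity and compactness it suffices to show that no horizontal line contains three roots. The zeros of $P$ are purely imaginary, so $|P(x+iy)|$ is even in $x$ and strictly increasing in $|x|$. Hence a line contains at most two distinct roots $\pm x+iy$. A multiple root occurs only for $M>0$. It is then a simple zero of $P'$ on the imaginary axis, and so it is a double root and the only one on its line.
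\end{proof}

For $0\le k\le p-1$ and $n\ge0$ we use from now on the notation
$$
X=\frac{\pi n}{c_k},\qquad Y=\sqrt{X^2+4M^2},\qquad y_{k,n}=Y\sin\theta_k,\qquad \lambda_{k,n}^0=(-1)^kP(X).
$$
At $\lambda=\lambda_{k,n}^0$ two of the roots are $\pm\pi n+iy_{k,n}$, and they give the same multiplier. Of the other roots, $p-k-1$ lie above the line $\Im\xi=y_{k,n}$ and $p+k-1$ lie below it. Their distance from this line is at least $c(M+n)$.

Differentiating \eqref{P} gives $P'(z+z')=2p(z^{2p}-z'^{2p})/(z-z')$. At the root $\pi n+iy_{k,n}$ we have $z-z'=Yc_k+iX\sin\theta_k$. Hence, for $n\ge1$,
\begin{equation}\label{G}
P'(\pi n+iy_{k,n})=(-1)^kGe^{-i\phi},\qquad G=G_{k,n}\asymp n(M+n)^{2p-2},\qquad 0\le\phi\le\theta_k .
\end{equation}
For $M=0$ we have $G=2pX^{2p-1}$ and $\phi=\theta_k$. Finally, put
$$
\nu_{k,n}=M^2+(\pi n)^2+y_{k,n}^2=X^2+M^2(1+4\sin^2\theta_k).
$$

\begin{lemma}\label{LV}
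Let $|J|=|K|$ and $n\ge1$. The matrix
$$
\Bigl(G_{k,n}^{-1}\,\nu_{k,n}^{j-1}\br n(M+\br n)^{2(p-j)}\Bigr)_{k\in K,\,j\in J}
$$
and its inverse are bounded by a constant depending only on $p$.
\end{lemma}

\begin{proof}
Up to row factors $\asymp1$, this is the matrix $(\tilde\nu_k^{\,j-1})$ with $\tilde\nu_k=\nu_{k,n}(M+\br n)^{-2}$. The vector $\tilde\nu$ stays in a compact subset of $\{0<\tilde\nu_0<\dots<\tilde\nu_{p-1}\}$. On this set the determinant does not vanish, because a nonzero polynomial with $|J|$ terms has fewer than $|J|$ positive zeros.
\end{proof}

\section{Localization of the multipliers}

For $v\in\cH$ consider the operator
\begin{equation}\label{HM}
H=P(-i\pa)+\sum_{j=1}^p\sum_{l=0}^{j-1}\binom{j-1}{l}M^{2(j-1-l)}\pa^lv_j\pa^l .
\end{equation}
It has the form \eqref{H}. Each $q_l$ is a constant plus a linear combination of the $v_j$ with $j\ge l$, so $v\in\cH_\omega$ implies $q\in\cH_\omega$. For $M=0$ we have $v=q$.

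Let $\xi_m=\xi_0+2\pi m$, $m\in\Z$, with $\xi_0\in\C$. The number $e^{i\xi_0}$ is a multiplier if and only if the system
\begin{equation}\label{sys}
(P(\xi_m)-\lambda)\hat y_m+\sum_{m'}V(m,m')\hat y_{m'}=0,\qquad
V(m,m')=\sum_{j=1}^p\hat v_{j,m-m'}(M^2-\xi_m\xi_{m'})^{j-1},
\end{equation}
has a nonzero solution with $(\br m^p\hat y_m)\in\ell^2$. Here $y=\sum\hat y_me^{i\xi_mt}$. The estimates for this system hold for complex $v$ as well.

We measure $v$ by the sequences
$$
u_j(\ell)=\frac{|\hat v_{j,\ell}|}{\br\ell(M+\br\ell)^{2(p-j)}},\qquad u=\sum_ju_j,\qquad
U_w(\ell)=\sum_j\bigl(w(\ell)+\br\ell^{p-j}\bigr)u_j(\ell),
$$
where $w$ is a weight. We write $U$ for $U_w$ with $w\equiv1$. Then $U\in\ell^2$, and $v\in\cH_\omega$ if and only if $U_\omega\in\ell^2$. For a sequence $F$, $\|F\|$ is its $\ell^2$ norm and $\|F\|_N$ is the norm of its part with indices of modulus at least $N$. For $n\ge0$ put
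\begin{gather*}
d(m)=\br m\br{n-m},\qquad \Sigma_n(\ell)=\sum_m\frac1{d(m)d(m+\ell)},\qquad h(x)=\frac{\log(2+|x|)}{\br x},\\
\cE_n(F)=\sum_\ell F(\ell)^2\bigl(h(n)+h(n-|\ell|)\bigr).
\end{gather*}
The following lemma is proved in the Appendix.

\begin{lemma}\label{LE}
i) We have $\Sigma_n(\ell)\le C\br n^{-2}$ and $\br\ell^2\Sigma_n(\ell)\le C\bigl(h(n)+h(n-|\ell|)\bigr)$.

ii) Let $0\le F\in\ell^2$. Then $cF(\pm n)^2\le\cE_n(F)\le C\|F\|^2$, the sequence $\cE(F)=(\cE_n(F))_n$ lies in $\ell^b$ for all $b>1$, and
\begin{equation}\label{tail}
\|\cE(F)\|_N\le C\bigl(N^{-1/3}\|F\|^2+\|F\|_{N/2}^2\bigr),\qquad N\ge1 .
\end{equation}
\end{lemma}

Let $Z\ge\max\{M,1\}$ and $n\ge0$. With $\ell=m-m'$ define
$$
\sigma_m^2=d(m)(Z+|m|)^{2p-2},\qquad
T(m,m')=\frac1{\sqrt{d(m)d(m')}}\sum_{j=1}^p\frac{|\hat v_{j,\ell}|}{\bigl(Z(Z+|\ell|)\bigr)^{p-j}} .
$$
Note that $(Z+|m|)(Z+|m'|)\ge Z(Z+|\ell|)$. Therefore, if $|\xi_m|\le C(Z+|m|)$ for all $m$, then
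\begin{equation}\label{VT}
|V(m,m')|\le C\sigma_m\sigma_{m'}T(m,m').
\end{equation}
For matrices, $\|\cdot\|$ denotes the Hilbert--Schmidt norm.

\begin{lemma}\label{LT}
i) We have $\|T\|^2\le C\cE_n(U)$.

ii) Let $n\ge1$ and $Z=M+n$. Let $w$ be a weight such that
\begin{equation}\label{adm}
w(n)\Bigl(\frac{\br\ell}n\Bigr)^a\le C_*\bigl(w(\ell)+\br\ell^a\bigr)\qquad\text{for}\quad|\ell|\ge n,\quad a=0,\dots,p-1 .
\end{equation}
Then, with constants depending on $p$ and $C_*$,
\begin{equation}\label{Tw}
T_w(m,m'):=w(\min\{|\ell|,n\})\,T(m,m')\le\frac{C\br\ell U_w(\ell)}{\sqrt{d(m)d(m')}},\qquad \|T_w\|^2\le C\cE_n(U_w).
\end{equation}
An admissible weight satisfies \eqref{adm} for all $n\ge1$ with a single constant $C_*$.
\end{lemma}

\begin{proof}
We have
$$
\sqrt{d(m)d(m')}\,T(m,m')=\br\ell\sum_ju_j(\ell)\varrho^{p-j},\qquad \varrho=\frac{(M+\br\ell)^2}{Z(Z+|\ell|)} .
$$
In all cases $\varrho\le C\br\ell$, so i) follows from Lemma \ref{LE}~i). In case ii) we have $\varrho\le1$ for $|\ell|<n$ and $\varrho\le\br\ell/n$ for $|\ell|\ge n$. This gives \eqref{Tw}. Finally, let $\omega$ be admissible of index $A$. If $a\le A$, then $\omega(n)\br n^{-a}$ is nondecreasing. If $a>A$, then $\omega(n)=O(n^a)$. Both cases yield \eqref{adm}.
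\end{proof}

\begin{lemma}\label{Lloc}
Let $0<\epsilon<1$ and assume one of the following:

(a) $M=0$, $v\in\cH$, and $|\lambda|$ is large enough, depending on $v$ and $\epsilon$;

(b) $M$ is large enough and $\|U\|$ is small enough, depending on $\epsilon$, and $\lambda\in\C$ is arbitrary.

\noindent Then the multipliers can be listed as $e^{i\kappa_j}$ with $|\kappa_j-\zeta_j|\le\epsilon$, where $\zeta_1,\dots,\zeta_{2p}$ are the roots. In particular, no three multipliers have the same modulus.
\end{lemma}

\begin{proof}
Put $Z=M+|\lambda|^{1/2p}$. In the cylinder $\C/2\pi\Z$ consider the union of the open discs of radius $\epsilon/4p$ about the roots. Let $\xi_0$ lie on its boundary.

By Lemma \ref{Lroot}~ii), all roots except possibly two, say $\zeta_1$ and $\zeta_2$, satisfy
\begin{equation}\label{far}
|\xi_m-\zeta|\ge c(Z+|\xi_m|),\qquad m\in\Z .
\end{equation}
For $l=1,2$ let $\xi_{m_l}$ be a point of the sequence nearest to $\zeta_l$. Then $|\xi_m-\zeta_l|\ge c\epsilon\br{m-m_l}$. Renumber the sequence and the two roots so that $m_1=0$ and $m_2=n\ge0$. Then $Z+|\xi_m|\asymp Z+|m|$, and
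\begin{equation}\label{low1}
|P(\xi_m)-\lambda|=\prod_j|\xi_m-\zeta_j|\ge c\epsilon^2\sigma_m^2,\qquad m\in\Z .
\end{equation}
In case (a) we can also arrange that $n\ge cZ$. Indeed, the roots are then at distance at least $cZ$ from each other. So either the real parts of $\zeta_1$ and $\zeta_2$ differ by at least $cZ$, or one of these roots also satisfies \eqref{far}. In the latter case we call that root $\zeta_2$ and take $m_2=m_1+\lceil Z\rceil$.

By Lemmas \ref{LE} and \ref{LT}, $\|T\|$ is as small as we wish in both cases. By \eqref{VT} and \eqref{low1}, the system \eqref{sys} then has no nonzero solution. The same holds with $v$ replaced by $sv$, $0\le s\le1$. So, as $s$ varies, no multiplier crosses the boundary, and each component of the union contains as many multipliers as at $s=0$. Each component has diameter at most $\epsilon$. The last statement follows from Lemma \ref{Lroot}~ii), since $Z$ is large.
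\end{proof}

\section{Double multipliers}

Fix $M\ge0$, $0\le k\le p-1$ and $n\ge1$, and put $Z=M+n$. We use the local variables $x,\eta$ given by
$$
\lambda=\lambda_{k,n}^0+(-1)^kGx,\qquad \xi_m=\pi(2m-n)+i(y_{k,n}+\eta),\qquad \tau=e^{i\xi_m}=(-1)^ne^{-y_{k,n}-\eta}.
$$
They range over the polydisc $\Pi=\{|x|\le r,\ |\eta|\le r\}$. We assume that
\begin{equation}\label{small}
\cE_n(U)\le\epsilon_0 .
\end{equation}
First $r>0$ and then $\epsilon_0>0$ are chosen small, depending only on $p$. For fixed $v$, condition \eqref{small} holds for all large $n$. If $\|U\|$ is small, it holds for all $n\ge1$.

At $x=\eta=0$ the points $\xi_0$ and $\xi_n$ are roots, and the other roots satisfy \eqref{far}. Hence
\begin{equation}\label{low2}
|P(\xi_m)-\lambda|\ge c\sigma_m^2,\qquad m\ne0,n .
\end{equation}
For small $r$ this estimate holds on all of $\Pi$. Indeed, each factor $\xi_m-\zeta$ of $P(\xi_m)-\lambda_{k,n}^0$ changes by a relative amount $O(r)$, and $|\lambda-\lambda_{k,n}^0|\le rG\le Cr\sigma_m^2$.

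By \eqref{VT}, \eqref{small} and \eqref{low2}, we can eliminate all $\hat y_m$ with $m\ne0,n$ from \eqref{sys} by a Neumann series. Thus $\tau$ is a multiplier if and only if $\det S=0$, where, for $\alpha,\alpha'\in\{0,n\}$,
\begin{gather}
S_{\alpha\alpha'}=(P(\xi_\alpha)-\lambda)\delta_{\alpha\alpha'}+V(\alpha,\alpha')+R_{\alpha\alpha'},\notag\\
R_{\alpha\alpha'}=\sum_{l\ge1}(-1)^l\sum_{m_1,\dots,m_l\ne0,n}
\frac{V(\alpha,m_1)V(m_1,m_2)\cdots V(m_l,\alpha')}{(P(\xi_{m_1})-\lambda)\cdots(P(\xi_{m_l})-\lambda)} .\label{R}
\end{gather}
Since $\sigma_0^2\asymp\sigma_n^2\asymp G$, the $l$-th term of \eqref{R} is at most $C^{l+1}G\,T^{l+1}(\alpha,\alpha')$ in modulus. So $S$ is analytic in $(x,\eta,v)$, and
\begin{equation}\label{eps}
|R_{\alpha\alpha'}|\le CG\|T\|^2,\qquad
\ve:=G^{-1}\max_{\alpha,\alpha'}\sup_\Pi|V(\alpha,\alpha')+R_{\alpha\alpha'}|\le C\|T\|\le C\cE_n(U)^{1/2}.
\end{equation}
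We take $\epsilon_0$ so small that $\ve\le r^2$. Put
$$
a_+=\frac{(-1)^kS_{nn}}G,\qquad a_-=\frac{(-1)^kS_{00}}G,\qquad b_+=\frac{S_{n0}}G,\qquad b_-=\frac{S_{0n}}G .
$$
Identity \eqref{G} and the bound $|P''(\xi_\alpha)|\le CZ^{2p-2}$ give
\begin{equation}\label{ab}
a_\pm=L_\pm+O(|\eta|^2/n+\ve),\qquad |b_\pm|\le\ve,\qquad\text{where}\quad L_\pm=\pm ie^{\mp i\phi}\eta-x .
\end{equation}
By Cauchy's estimates, on $\frac12\Pi$ we have
\begin{equation}\label{grad}
|\nabla(a_\pm-L_\pm)|+|\nabla b_\pm|\le C(|\eta|+\ve/r).
\end{equation}

\begin{lemma}\label{Lbeta}
Let $v$ be complex and satisfy \eqref{small}. The equations $a_+=a_-=0$ have exactly one solution $(x^*,\eta^*)$ in $\frac12\Pi$. It is analytic in $v$, and $|x^*|+|\eta^*|\le C\ve$. Put
$$
\beta_{k,n}^\pm=b_\pm(x^*,\eta^*),\qquad Q_{k,n}^\pm=\sum_j\nu_{k,n}^{j-1}\hat v_{j,\pm n}.
$$
Then
\begin{equation}\label{bQ}
|G\beta_{k,n}^+-Q_{k,n}^+|\le|R_{n0}(x^*,\eta^*)|+CG\ve u(n).
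\end{equation}
If a weight $w$ satisfies \eqref{adm} and $\cE_n(U_w)$ is small enough, then
\begin{equation}\label{key}
w(n)\,\bigl|\beta_{k,n}^\pm-Q_{k,n}^\pm/G\bigr|\le C\cE_n(U_w).
\end{equation}
In \eqref{key} the constant and the required smallness depend only on $p$ and $C_*$.
\end{lemma}

\begin{proof}
The linear map $L=(L_+,L_-)$ has a bounded inverse, because $\cos\phi\ge c_{p-1}$. By \eqref{ab} and \eqref{grad}, the map $-L^{-1}(a_+-L_+,a_--L_-)$ has Lipschitz constant $O(r)$ on $\frac12\Pi$ and sends the origin to a point of size $O(\ve)$. The contraction principle gives $(x^*,\eta^*)$. Next,
$$
V(n,0)=\sum_j\hat v_{j,n}\bigl(M^2+(\pi n)^2+(y_{k,n}+\eta)^2\bigr)^{j-1}=Q_{k,n}^++O(G|\eta|u(n)),
$$
which gives \eqref{bQ}.

Each term of $R_{n0}$ corresponds to a path from $n$ to $0$. If $\ell_0,\dots,\ell_l$ are its steps, then $n\le\sum_j\min\{|\ell_j|,n\}$. Hence $w(n)\le\prod_jw(\min\{|\ell_j|,n\})$, and
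$$
w(n)|R_{n0}|\le G\sum_{l\ge1}C^{l+1}\|T_w\|^{l+1}\le CG\,\cE_n(U_w).
$$
Also, $\ve$ and $w(n)u(n)$ are both at most $C\cE_n(U_w)^{1/2}$. This proves \eqref{key} for $\beta^+$. The proof for $\beta^-$ is the same.
\end{proof}

For $M=0$ we have $Q_{k,n}^+=Q_{k,n}$. The next lemma uses that $v$ is real.

\begin{lemma}\label{Loval}
Let $v$ be real and satisfy \eqref{small}. Then $x^*$ and $\eta^*$ are real, and $\beta_{k,n}^-=\overline{\beta_{k,n}^+}$. For $|x|\le r/4$ exactly two multipliers, counted with multiplicity, have $|\eta|<r/2$. Let $\eta_1,\eta_2$ be their coordinates. The analytic function $\cD(x)=(\eta_1-\eta_2)^2$ has exactly two zeros in $|x|\le r/4$. They are real and continuous in $v$, and
\begin{equation}\label{xpm}
x^\pm=x^*\pm\frac{|\beta_{k,n}^+|}{\cos\phi}\bigl(1+O(\ve)\bigr).
\end{equation}
The double multiplier at $x^\pm$ is real with sign $(-1)^n$. If $k=0$, then the corresponding values of $\lambda$ are $\lambda_n^\pm$.
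\end{lemma}

\begin{proof}
For real $x$ and $\eta$ we have $\xi_{n-m}=-\overline{\xi_m}$ and $V(n-m,n-m')=\overline{V(m,m')}$. Hence $a_-=\overline{a_+}$ and $b_-=\overline{b_+}$ at real points. By analyticity, complex conjugation preserves the set $\{a_+=a_-=0\}$. The first statement now follows from the uniqueness in Lemma \ref{Lbeta}.

Put $F=a_+a_--b_+b_-$. Then $F=L_+L_-+O(r^3)$ on $\Pi$, and $|L_+L_-|\ge r^2/16$ for $|x|\le r/4$, $|\eta|=r/2$. By Rouch\'e's theorem, $F(x,\cdot)$ has two zeros in $|\eta|<r/2$ and none on the circle. The same holds for $sv$, $0\le s\le1$. So the number of multipliers in the disc is the same as for $v=0$, and by \eqref{low2} it equals two. The two zeros and the two multipliers form the same set, so they agree with multiplicities as well.

We express $\eta_1+\eta_2$ and $\eta_1^2+\eta_2^2$ by integrals over $|\eta|=r/2$, where $F=L_+L_-(1+O(r))$. This gives
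$$
\cD(x)=-4x^2\cos^2\phi+O(r^3).
$$
Hence $\cD$ has exactly two zeros in $|x|<r/4$, and they are continuous in $v$. The function $\cD$ is real for real $x$, and $\cD(\pm r/4)<0$.

At real points $F=|a_+|^2-|b_+|^2$, and $F(x,\pm r/2)>0$. For real $x$ we have $\cD(x)\ge0$ exactly when $\eta_1$ and $\eta_2$ are real. This happens exactly when $x$ lies in the projection of the set
$$
\mathcal O=\{(x,\eta)\in\R^2:\ |x|\le r/4,\ |\eta|\le r/2,\ |a_+|\le|b_+|\}.
$$
Since $(x^*,\eta^*)\in\mathcal O$, we get $\cD(x^*)\ge0$. So $\cD$ has a real zero. Then both zeros are real, and the projection of $\mathcal O$ is $[x^-,x^+]$. At $x^\pm$ the double zero $\eta_1=\eta_2$ is real.

By \eqref{ab}, $\mathcal O$ lies in a disc $|x|+|\eta|\le C\ve$. Put $\Lambda=L_+(x-x^*,\eta-\eta^*)$, so that
$$
|\Lambda|^2=\bigl(\eta-\eta^*-(x-x^*)\sin\phi\bigr)^2+(x-x^*)^2\cos^2\phi .
$$
Since $r$ is now fixed, \eqref{grad} gives $|a_+-\Lambda|+|b_+-\beta_{k,n}^+|\le C\ve|\Lambda|$ in such a disc. Thus $\mathcal O$ lies between the two ellipses $|\Lambda|\le|\beta_{k,n}^+|(1\pm C\ve)$. Projecting them onto the $x$-axis gives \eqref{xpm}.

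Finally let $k=0$. The symmetry $\tau\mapsto\tau^{-1}$ gives $\eta_2=-\eta_1$. So $\cD(x)=0$ if and only if $\lambda$ is an eigenvalue of $H(\pi n)$. Replace $v$ by $sv$. These eigenvalues move continuously with $s$ and never meet the points $x=\pm r/4$. At $s=0$ exactly $\lambda_n^-$ and $\lambda_n^+$ lie between these points, so the same is true at $s=1$.
\end{proof}

We define $r_{k,n}^\pm=\lambda_{k,n}^0+(-1)^kGx^\pm$. If $\epsilon_0$ is small enough, then \eqref{xpm} gives
\begin{equation}\label{gb}
\gamma_{k,n}=\vartheta_{k,n}\frac{2G}{\cos\phi}|\beta_{k,n}^+|,\qquad \vartheta_{k,n}=1+O(\ve)\in[\tfrac12,2].
\end{equation}

\begin{lemma}\label{Lall}
Assume (a) or (b) of Lemma \ref{Lloc}, with $\epsilon$ small enough.

i) The two multipliers of Lemma \ref{Loval} are $\tau_{p+k}$ and $\tau_{p+k+1}$.

ii) Suppose that there is a multiple multiplier at $\lambda$. Then, for some $k$ and some $n\ge0$, this multiplier or its inverse is $\tau_{p+k}=\tau_{p+k+1}$, and $\lambda=(-1)^kP(X')$ with $X'=\pi n/c_k+O(\epsilon)$. If $n\ge1$, then $\lambda\in\{r_{k,n}^-,r_{k,n}^+\}$. In case (a) the number $n$ is large.
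\end{lemma}

\begin{proof}
i) Here $M+n$ is large and $|\lambda-\lambda_{k,n}^0|\le C(M+n)^{2p-1}$. By homogeneity, the roots differ from those at $\lambda_{k,n}^0$ by $o(M+n)$. So $p+k-1$ roots lie far below the line $\Im\xi=y_{k,n}$, and $p-k-1$ lie far above it. Since $|e^{i\zeta}|=e^{-\Im\zeta}$, Lemma \ref{Lloc} gives the claim.

ii) By Lemma \ref{Lloc}, two roots differ by $2\pi n+O(\epsilon)$ for some $n\ge0$. In case (a) the number $n$ is large. By Lemma \ref{Lroot}, these roots are $\pm X'c_k+iY'\sin\theta_k$, where $\lambda=(-1)^kP(X')$ and $Y'^2=X'^2+4M^2$. Hence $X'=X+O(\epsilon)$, and then $Y'=\pm Y+O(\epsilon)$, since $Y\ge\max\{X,1\}$. After inverting the multiplier if necessary, we may take the upper sign. The multiplier is then $(-1)^ne^{-y_{k,n}+O(\epsilon)}$, and
$$
|\lambda-\lambda_{k,n}^0|\le C\epsilon\br n(M+n)^{2p-2}.
$$
The argument of i) identifies its indices. If $n\ge1$, then $x$ and $\eta$ are $O(\epsilon)$, and so $\cD(x)=0$.
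\end{proof}

\section{Asymptotics and smoothness}

In this section $M=0$ and $v=q$. Constants may depend on $q$ and $\omega$. The following lemma is proved in the Appendix.

\begin{lemma}\label{LL1}
If all $q_j\in L^1(\T)$, then $\ve=O(n^{-1})$ and $R_{\alpha\alpha'}(x^*,\eta^*)=o(n^{2p-3})$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
i) Lemmas \ref{Loval} and \ref{Lall} give the real numbers $r_{k,n}^\pm$ for large $n$. Let $|\lambda|$ be large and $\Delta_j=\Delta_l$ for some $j<l\le p$. No three multipliers have the same modulus, so $l=j+1$ and $\tau_j=\tau_{j+1}$. Thus $\tau_{p+k}=\tau_{p+k+1}$ with $k=p-j\ge1$. By Lemma \ref{Lall}, $\lambda$ is one of the $r_{k,n}^\pm$. Near such a point the factor
$$
(\Delta_{p-k}-\Delta_{p-k+1})^2=\tfrac14(\tau_{p+k}-\tau_{p+k+1})^2\bigl(1-\tau_{p+k}^{-1}\tau_{p+k+1}^{-1}\bigr)^2
$$
of $\rho$ equals $\cD$ times a nonvanishing analytic function. So the multiplicities agree as well.

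ii) Lemma \ref{Loval} gives $r_{0,n}^\pm=\lambda_n^\pm$, and $\lambda_{n-1}^+<\lambda_n^-$ for large $n$ by \eqref{xpm}. For large $\lambda>0$ at most two multipliers lie on the unit circle. Also, a multiplier $\pm1$ has even multiplicity. Hence $\lambda$ is an eigenvalue of $H(\kappa)$ for at most one $\kappa\in[0,\pi]$, and it is simple if $0<\kappa<\pi$. So for large $n$ the function $E_n$ is strictly monotone on $[0,\pi]$, and its range is $[\lambda_{n-1}^+,\lambda_n^-]$. These ranges have disjoint interiors, which proves ii).

iii) Evaluate $R_{\alpha\alpha'}$ at $(x^*,\eta^*)$. By \eqref{bQ}, \eqref{xpm} and the bound $|Q_{k,n}|\le CGu(n)$,
\begin{equation}\label{r1}
G(x^\pm-x^*)=\pm\frac{|Q_{k,n}|}{c_k}+O\bigl(|R_{n0}|+G\ve u(n)\bigr).
\end{equation}
The equation $a_+=0$ reads
$$
ie^{-i\theta_k}\eta^*-x^*+(-1)^kG^{-1}\bigl(V(n,n)+R_{nn}\bigr)=O(\ve^2/n).
$$
Since $\xi_n=Xe^{i\theta_k}+i\eta^*$, we have
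$$
V(n,n)=(-1)^{p+1}\hat q_{p,0}X^{2p-2}e^{i(2p-2)\theta_k}+O(n^{2p-3}\ve+n^{2p-4}).
$$
Multiply the equation by $e^{i\theta_k}$ and take the real part. The term with $\eta^*$ drops out. Using $\cos(2p-1)\theta_k=(-1)^kc_k$, we obtain
\begin{equation}\label{r2}
Gx^*=(-1)^{p+1}\hat q_{p,0}X^{2p-2}+O\bigl(|R_{nn}|+n^{2p-2}\ve^2+n^{2p-4}\bigr).
\end{equation}
Now \eqref{r1} and \eqref{r2} give \eqref{as} with
$$
|\delta_{k,n}^\pm|\le C\bigl(G^{-1}|R_{n0}|+G^{-1}|R_{nn}|+\ve u(n)+\ve^2/n+n^{-3}\bigr).
$$
By \eqref{eps} this is $O(\cE_n(U)+n^{-3})$, which lies in $\ell^b$ for every $b>1$. If all $q_j\in L^1(\T)$, then $u(n)=o(n^{-1})$, and Lemma \ref{LL1} gives $\delta_{k,n}^\pm=o(n^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
i) By \eqref{key} and \eqref{gb}, for large $n$,
$$
\omega(n)n^{1-2p}\gamma_{k,n}\le C\bigl(\omega(n)u(n)+\cE_n(U_\omega)\bigr)=\ell^2(n).
$$
Now let $A\ge1$. Then $w=\omega/\br{\cdot}$ is a weight, and \eqref{Tw}, applied to $\omega$, gives
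$$
T'(m,m'):=w(\min\{|\ell|,n\})T(m,m')\le C\Bigl(1+\frac{|\ell|}n\Bigr)\frac{U_\omega(\ell)}{\sqrt{d(m)d(m')}} .
$$
By Lemma \ref{LE}~i), $\|T\|\le\|T'\|\le C/n$. In particular $\ve=O(n^{-1})$. As in the proof of \eqref{key},
$$
w(n)G^{-1}|R_{n0}|\le C\sum_mT'(n,m)T'(m,0)+C\|T'\|^3 .
$$
We have $(1+|m|/n)^2/d(m)\le Cn^{-1}\bigl(\br m^{-1}+\br{n-m}^{-1}+n^{-1}\bigr)$. Hence the sum is at most
$$
\frac C{n^2}\Bigl(\bigl((U_\omega/\br\cdot)*U_\omega\bigr)(n)+\frac{\|U_\omega\|^2}n\Bigr)=\frac{\ell^2(n)}{n^2},
$$
because $U_\omega/\br\cdot\in\ell^1$. Thus $R_{n0}=n^{2p-2}\omega(n)^{-1}\ell^2(n)$. The term $G\ve u(n)$ satisfies the same estimate, so \eqref{r1} gives \eqref{gas}.

ii) Put
$$
g(n)=\sum_{k\in K}n^{1-2p}\gamma_{k,n}+\sum_{j\notin J}u_j(n),\qquad
\tilde\omega_N(n)=\min_{0\le l\le|n|}\omega_1(l)e^{(|n|-l)/N}.
$$
By assumption $\omega g\in\ell^2$. The function $\tilde\omega_N$ is a weight, and $\tilde\omega_N\le\min\{\omega_1,e^{|n|/N}\}$. We claim that
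\begin{equation}\label{claim}
\br n^Au\in\ell^2\quad\Longrightarrow\quad\br n^A\tilde\omega_Nu\in\ell^2\quad\text{for all large }N .
\end{equation}

To prove this, consider for $L\ge1$ the weight
$$
w(n)=(1+|n|/N)^A\min\{\tilde\omega_N(n),L\},\qquad\text{and put}\quad \varkappa(L)=\|wu\|_N .
$$
The function $\varkappa$ is finite and continuous. We have $w\le\omega$, and $w(n)\le2^Ae$ for $|n|\le N$. Condition \eqref{adm} holds for $n\ge N$ with $C_*$ independent of $N$ and $L$. Indeed, for $a\le A$ we use $w(n)/w(\ell)\le(2n/|\ell|)^A$, and for $a>A$ we use $w(n)\le\omega(n)\le Cn^a$. Put
$$
t_N=N^{-1/6}\|U\|+\|U\|_{N/2}+\|\br\cdot^Au\|_N+\|\omega g\|_N .
$$
Then $t_N\to0$ and $\varkappa(1)\le t_N$. Since $U_w\le wu+U$, estimate \eqref{tail} gives
$$
\|\cE(U_w)\|_N\le C\bigl(t_N^2+\varkappa(L)^2\bigr).
$$
If $t_N$ and $\varkappa(L)$ are small, then \eqref{key} applies for all $n\ge N$. Together with Lemma \ref{LV} and \eqref{gb}, it gives
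$$
w(n)u(n)\le Cw(n)\Bigl(\sum_{k\in K}\frac{|Q_{k,n}|}{G_{k,n}}+\sum_{j\notin J}u_j(n)\Bigr)\le C\bigl(\omega(n)g(n)+\cE_n(U_w)\bigr).
$$
So there are $C_1$ and $\delta$, independent of $N$ and $L$, such that
$$
t_N\le\delta,\ \ \varkappa(L)\le\delta\quad\Longrightarrow\quad\varkappa(L)\le C_1\bigl(t_N+\varkappa(L)^2\bigr).
$$
We may assume that $C_1\ge1$ and $C_1\delta\le\frac14$. Take $N$ so large that $C_1t_N\le\delta/4$. Then $\varkappa(1)\le\delta/2$, and $\varkappa(L)\le\delta$ implies $\varkappa(L)\le\delta/2$. By continuity, $\varkappa(L)\le\delta/2$ for all $L$. Letting $L\to\infty$ proves \eqref{claim}.

If $\omega_1$ is subexponential, then $\omega_1(n)\le C_Ne^{|n|/N}$, and submultiplicativity gives $\tilde\omega_N\ge\omega_1/C_N$. The conclusion of \eqref{claim} is then $\omega u\in\ell^2$. We know that $u\in\ell^2$. Applying this result in turn to the weights $\br n^{A'}\br n\le\omega$ of index $A'=0,\dots,A-1$, we get $\br n^Au\in\ell^2$. One more application gives $q\in\cH_\omega$ for subexponential $\omega$. If $\omega_1=e^{\alpha|n|}$, then $\tilde\omega_N=e^{|n|/N}$ for large $N$, and \eqref{claim} shows that all $q_j$ are analytic.
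\end{proof}

\section{The inverse problem}

In this section $M\ge0$ is arbitrary, and constants depend only on $p$ and $\omega$. We write $U_\omega[v]$ to show the dependence on $v$.

\begin{proposition}\label{Pinv}
Let $N\ge1$ and $|J|=|K|$, and let $\omega$ be admissible of index $A\ge p-\min J$. Let $v^\flat\in\cH_\omega$ satisfy $\hat v^\flat_{j,\ell}=0$ for $j\in J$, $|\ell|\ge N$. For numbers $\Gamma_{k,n}\ge0$ put
$$
t=N^{-1/6}\|U_\omega[v^\flat]\|+\|U_\omega[v^\flat]\|_{N/2}+\Bigl(\sum_{k\in K}\sum_{n\ge N}\frac{\omega(n)^2\Gamma_{k,n}^2}{G_{k,n}^2}\Bigr)^{1/2}.
$$
If $t$ is small enough, depending only on $p$ and $\omega$, then there is a real $f\in\cH_\omega$ with these properties:
\begin{itemize}
\item $\hat f_{j,\ell}=0$ unless $j\in J$ and $|\ell|\ge N$, and $\|U_\omega[f]\|\le Ct$;
\item $v=v^\flat+f$ satisfies \eqref{small} for all $n\ge N$;
\item $\gamma_{k,n}=\Gamma_{k,n}$ for all $k\in K$, $n\ge N$.
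\end{itemize}
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the Banach space of complex $f$ whose Fourier coefficients vanish unless $j\in J$ and $|\ell|\ge N$, with the norm $\|f\|=\|\omega u[f]\|$. Since $\br\ell^{p-j}\le\omega(\ell)$ for $j\in J$, we have $\|U_\omega[f]\|\asymp\|f\|$. By \eqref{tail},
$$
\|\cE(U_\omega[v^\flat+f])\|_N\le C(t^2+\|f\|^2).
$$
So for small $t$ and $\|f\|$, Lemma \ref{Lbeta} applies to $v^\flat+f$ for all $n\ge N$. Define
$$
\Phi(f)=\bigl(\omega(n)\beta_{k,n}^\pm[v^\flat+f]\bigr)_{k\in K,\,n\ge N},\qquad
\mathcal Lf=\bigl(\omega(n)Q_{k,n}^\pm[f]/G_{k,n}\bigr)_{k\in K,\,n\ge N}.
$$
By Lemma \ref{LV}, $\mathcal L:\mathcal F\to\ell^2$ is an isomorphism, and $\|\mathcal L^{\pm1}\|\le C$. By \eqref{key}, the map $\Psi=\Phi-\mathcal L$ satisfies
$$
\|\Psi(f)\|\le C(t+\|f\|^2).
$$
It is bounded and its coordinates are analytic, so it is analytic.

Fix a small $\delta$ and let $t\le\delta^2$. Then $\|\Psi\|\le C\delta^2$ on the ball $\|f\|\le2\delta$. By Cauchy's estimate, $\|d\Psi\|\le C\delta$ on the ball $\|f\|\le\delta$. Hence, for $g\in\ell^2$ with $\|g\|\le 2t$, the map $f\mapsto\mathcal L^{-1}(g-\Psi(f))$ is a $\frac12$-contraction of the latter ball. Its fixed point $f(g)$ solves $\Phi(f)=g$. It is Lipschitz in $g$, and $\|f(g)\|\le Ct$. If $g^-=\overline{g^+}$, the map preserves real $f$, so $f(g)$ is real.

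It remains to obtain the exact lengths. Let $I=\{(k,n):k\in K,\ n\ge N,\ \Gamma_{k,n}>0\}$. For $\mu$ in the cube $[\frac12,2]^I$ put
$$
g_{k,n}^\pm(\mu)=\mu_{k,n}\,\frac{\omega(n)\Gamma_{k,n}\cos\phi}{2G_{k,n}}\quad\text{on }I,\qquad g_{k,n}^\pm(\mu)=0\quad\text{off }I .
$$
Then $\|g(\mu)\|\le2t$, and $g(\mu)$ is continuous in the product topology. By \eqref{gb}, the gap lengths of $v^\flat+f(g(\mu))$ equal $\vartheta_{k,n}(\mu)\mu_{k,n}\Gamma_{k,n}$ on $I$ and vanish for the other $k\in K$, $n\ge N$. Each $\vartheta_{k,n}(\mu)$, $(k,n)\in I$, is continuous with values in $[\frac12,2]$. So $\mu\mapsto(1/\vartheta_{k,n}(\mu))_I$ is a continuous map of the compact convex cube into itself. By the Schauder--Tychonoff theorem it has a fixed point, and there $\gamma_{k,n}=\Gamma_{k,n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
ii) Take $M=0$. Let $v^\flat$ be $q^0$ with the Fourier coefficients $\hat q^0_{j,\ell}$, $j\in J$, $|\ell|\ge N$, removed. As $N\to\infty$ we have $t\to0$ and $v^\flat\to q^0$ in $\cH_\omega$. Proposition \ref{Pinv} gives the result.

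i) Take $J=\{p-|K|+1,\dots,p\}$, $N=1$ and $v^\flat=0$. Since $G_{k,n}\asymp n(M+n)^{2p-2}$ and $p\ge2$, dominated convergence gives $t\to0$ as $M\to\infty$. For large $M$, Proposition \ref{Pinv} gives $v\in\cH_\omega$ with $\gamma_{k,n}=\Gamma_{k,n}$ for $k\in K$ and all $n\ge1$. Moreover, $\|U\|\le Ct$ is as small as we wish, so we are in case (b) of Lemma \ref{Lloc}. We must check that the operator \eqref{HM} is of Hill type.

By Lemma \ref{Lall}, only the multiple multipliers with $n=0$ remain to be found. Put $\lambda=(-1)^kP(\sqrt\mu)$, where $|\mu|\le1$. Then $\lambda$ is a real polynomial in $\mu$. Two of the roots are
$$
\pm c_k\sqrt\mu+i\sqrt{\mu+4M^2}\,\sin\theta_k ,
$$
and the imaginary parts of the others differ from theirs by at least $cM$. By Lemma \ref{Lloc}, the multipliers $\tau_{p+k}$ and $\tau_{p+k+1}$ are $e^{i\kappa_1}$ and $e^{i\kappa_2}$, where $\kappa_1,\kappa_2$ lie within $\epsilon$ of these two roots. The function
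$$
(\kappa_1-\kappa_2)^2=4c_k^2\mu+O(\epsilon)
$$
is analytic in $\mu$ and real for real $\mu$. By Rouch\'e's theorem it has exactly one zero in the disc, and so this zero is real. It gives a real point $r_{k,0}^+$ with $(-1)^kr_{k,0}^+\le P(1)$. The double multiplier there is positive.

Thus multiple multipliers occur only at the real points $r_{k,0}^+$ and $r_{k,n}^\pm$. In particular, all zeros of $\rho$ are real. For $n\ge1$ we have $(-1)^kr_{k,n}^\pm=P(X)+O(G\ve)$, and $P'\asymp G$ on $[X-1,X+1]$. Hence $(-1)^kr_{k,n}^\pm\in(P(X-1),P(X+1))$, which proves \eqref{ord}. For large $n$ we get $(-1)^kr_{k,n}^\pm=X^{2p}+o(n^{2p-1})$, so this labelling agrees with that of Theorem \ref{T1}.

Lemma \ref{Loval} gives $r_{0,n}^\pm=\lambda_n^\pm$ for $n\ge1$. The point $r_{0,0}^+$ is a periodic eigenvalue below $\lambda_2^-$, so it equals $\lambda_0^+$. Finally, for every real $\lambda$ at most two multipliers lie on the unit circle. Hence the proof of Theorem \ref{T1}~ii) applies to all bands.
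\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Put $J=\{p-|K|+1,\dots,p\}$.

i) Let $|K|=p$ or $s\le|K|-1$. For $j\notin J$ we have $s\le p-j-1$, so $q_j\in W^{j-p-1}\subset W^{s-2(p-j)}$. Theorem \ref{T2}~ii) gives $q\in\cH_s$.

Now let $|K|<p$ and $s>|K|-1$. Choose $q^0$ whose only nonzero component is
$$
q^0_{p-|K|}\in W^{-|K|-1}\setminus W^{s-2|K|}.
$$
Then $q^0\in\cH_\omega$ for the weight $\omega=\br n^{|K|}$, which has index $|K|$. Theorem \ref{T3}~ii) gives $q$ with $q_{p-|K|}=q^0_{p-|K|}$ and $\gamma_{k,n}=0$ for $k\in K$ and large $n$. But $q\notin\cH_s$.

ii) The first statement is Theorem \ref{T3}~i). Let $s<|K|-2$, so that $|K|\ge2$. Take all the sequences $\Gamma_k$ equal to zero except one, which lies in $\gh_s\setminus\gh_{|K|-2}$. Suppose that $q\in\cH$ realizes them for large $n$. Part i), applied to the $|K|-1$ zero sequences, gives $q\in\cH_{|K|-2}$. This contradicts Theorem \ref{T2}~i).
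\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
i) Analyticity follows from Theorem \ref{T2}~ii). Trigonometric polynomials are dense in $\cH_\omega$. Apply to them Theorem \ref{T3}~ii) with $|J|=|K|=p$, $\Gamma=0$ and the weight $\br n^{p-1}\omega_1\ge\omega$.

ii) Use Theorems \ref{T2}~ii) and \ref{T3}~ii) with $J=\{1\}$ and $K=\{0\}$. For density take the weight $\omega=\br n^{s+2p-1}$. It has index $p-1$, and $W_{1,\omega}=W^s$.

iii) Apply Proposition \ref{Pinv} with $M=0$, $N=1$, $J=\{p\}$, $K=\{0\}$, $\Gamma=0$ and $\omega=\br n^{s+1}$. Let the only nonzero component of $v^\flat$ be a small $v^\flat_{p-1}\in W^{s-2}$ that lies in no smoother Sobolev space. We get $\lambda_n^-=\lambda_n^+$ for all $n\ge1$. So the intervals $E_n([0,\pi])$ and $E_{n+1}([0,\pi])$ meet for every $n$, and their union is a half-line.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{LE}]
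i) We have
$$
\frac1{d(m)}\le\frac1{\br n}\Bigl(\frac1{\br m}+\frac1{\br{n-m}}\Bigr),\qquad \sum_m\frac1{\br m\br{m-x}}\le Ch(x).
$$
Hence $\Sigma_n(\ell)\le C\br n^{-2}\bigl(h(\ell)+h(\ell-n)+h(\ell+n)\bigr)$. This gives the first estimate. It also gives the second one for $|\ell|\le4\br n$, since then $\br\ell^2h(\ell)\le C\br n^2h(n)$. If $|\ell|>4\br n$, then one of $d(m)$, $d(m+\ell)$ is at least $c\ell^2$. So $\ell^2\Sigma_n(\ell)\le C\sum_m1/d(m)\le Ch(n)$.

ii) The pointwise bounds are clear. The inclusion in $\ell^b$ follows from Minkowski's inequality, since $h\in\ell^b$. For $n\ge N$ and $|\ell|<N/2$ we have $h(n-|\ell|)\le Ch(n)$, and $\|h\|_N\le CN^{-1/3}$. Minkowski's inequality for the remaining $\ell$ gives \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LL1}]
The Fourier coefficients of the $q_j$ are bounded. Hence $T(m,m')\le C(d(m)d(m'))^{-1/2}$ and $\|T\|\le Ch(n)$. Since $|V(\alpha,\alpha')|\le Cn^{2p-2}$, estimate \eqref{eps} gives $\ve=O(n^{-1})$.

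In \eqref{R} the terms with $l\ge2$ contribute $O(Gh(n)^3)=o(n^{2p-3})$. In the term $l=1$, the parts containing some $q_j$ with $j<p$ are $O(Gn^{-2}h(n)^2)=o(n^{2p-3})$. What remains is $-(\xi_\alpha\xi_{\alpha'})^{p-1}B_n(q_p,q_p)$, where
$$
B_n(f,g)=\sum_{m\ne0,n}\mu_m\hat f_{\alpha-m}\hat g_{m-\alpha'},\qquad
\mu_m=\frac{\xi_m^{2p-2}}{\xi_m^{2p}-\lambda}=\sum_{\zeta^{2p}=\lambda}\frac1{2p\,\zeta(\xi_m-\zeta)} .
$$
We must show that $B_n(q_p,q_p)=o(n^{-1})$ at the point $(x^*,\eta^*)=O(n^{-1})$. At this point two of the roots are $\xi_0+O(n^{-1})$ and $\xi_n+O(n^{-1})$. The other roots lie at distance at least $cn$ from the line containing the $\xi_m$.

For $\delta\notin2\pi\Z$ and $0<t<1$,
$$
\sum_m\frac{e^{2\pi imt}}{2\pi m+\delta}=\frac{ie^{-i\delta t}}{1-e^{-i\delta}} .
$$
This function is uniformly bounded when $\operatorname{dist}(\delta,2\pi\Z)\ge1$. By the maximum principle, it is uniformly bounded for $|\delta|\le1$ once the term $m=0$ is removed. Since $|\zeta|\asymp n$, we obtain $\bigl|\sum_{m\ne0,n}\mu_me^{2\pi imt}\bigr|\le C/n$. Writing $B_n$ as a double integral, we get
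$$
|B_n(f,g)|\le Cn^{-1}\|f\|_{L^1}\|g\|_{L^1}.
$$
By density, it suffices to show that $B_n(f,f)=O(n^{-2})$ for a trigonometric polynomial $f$. If $\alpha\ne\alpha'$, then $B_n(f,f)=0$ for large $n$. If $\alpha=\alpha'$, then for large $n$
$$
B_n(f,f)=\sum_{\ell\ne0}\mu_{\alpha+\ell}\hat f_{-\ell}\hat f_\ell,\qquad \mu_{\alpha+\ell}=\frac1{4\pi p\,\xi_\alpha\ell}+O(n^{-2}).
$$
The leading terms for $\ell$ and $-\ell$ cancel.
\end{proof}

\end{document}
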